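\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\bbV}{\mathbf{V}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\title[The integral identity via homotopy invariance]{A proof of the integral identity via homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14F42, 32S30}
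\keywords{Integral identity, nearby motivic sheaves, hyperbolic restriction}

\begin{document}

\begin{abstract}
Ivorra lifted the integral identity of Kontsevich and Soibelman to motivic stable homotopy theory: on a vector bundle with a linear $\bbG_m$-action, the nearby motivic sheaf functor of an invariant function commutes with hyperbolic restriction on equivariant objects. We give a direct proof of this theorem in its full generality. It uses neither Braden's theorem nor a contraction lemma, and it does not use the construction of the nearby functor. The theorem is reduced to the vanishing of one motive, and this vanishing follows from an explicit $\bbA^1$-homotopy.
\end{abstract}
\maketitle

\noindent{\bf Acknowledgment.} The theorem proved here is due to Ivorra \cite{Ivorra}. Two ingredients of the proof are also borrowed. The family \eqref{eq:family} is the interpolation of Drinfeld and Gaitsgory \cite{Drinfeld,DG}, written in coordinates. The way homotopy invariance forces a vanishing in Lemma~\ref{lemm:homotopy} comes from the classical proofs of the contraction lemma \cite{Verdier,Springer,Braden}.

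\section{Introduction}

The integral identity was conjectured by Kontsevich and Soibelman \cite[\S4.4]{KS} for the needs of motivic Donaldson--Thomas theory. It computes the integral, along the attracting directions, of the virtual nearby cycles of a $\bbG_m$-invariant function. L\^e \cite{Le} proved it in a localized Grothendieck ring of varieties and Nicaise--Payne \cite{NP} removed the localization. Both proofs use motivic integration. Ivorra \cite[Theorem 3.1]{Ivorra} found a functorial form of the identity. If $\Psi$ is Ayoub's nearby motivic sheaf functor and $L$ is hyperbolic restriction, it says that the canonical morphism
\[L\Psi A\ra\Psi LA\]
is invertible for every equivariant motive $A$.

The proof in \cite{Ivorra} first expresses $\Psi$ by means of a tensor product, a direct image and a restriction, and then applies Braden's theorem \cite{Braden} twice. Most of the work lies in Braden's theorem, which is derived from a contraction lemma on open subsets of a projective bundle, itself proved by studying the closure of the graph of the action. Nakajima \cite[\S5.4]{Nakajima} and Richarz \cite{Richarz} had obtained the analogous commutation for complex analytic and \'etale sheaves. Pham \cite{Pham} extended Ivorra's result to algebraic spaces, again through Braden's theorem.

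A second route begins with Drinfeld and Gaitsgory \cite{DG}. They recast Braden's theorem as an adjunction, construct its unit by specialization in a family which degenerates the graph of the action, and verify the adjunction identities. Descombes \cite[Theorem 3.7]{Descombes} shows, on stacks, that hyperbolic restriction commutes with specialization systems, by checking that their exchange morphisms are compatible with this adjunction. These two works are the closest to the present one. They cover far more general spaces than the vector bundles considered here.

We use the same family, but we neither construct the adjunction nor check any compatibility with it. Since $L$ has a fully faithful right adjoint, the theorem reduces to an implication
\[LB=0\quad\Longrightarrow\quad L\Psi B=0,\]
where $B$ is the fiber of a morphism of equivariant motives. The family defines a functor $K$, with values in motives depending on a parameter $t\in\bbA^1$. Our observation is that the exchange morphism $K\Psi B\ra\Psi KB$ already supplies the required homotopy. After hyperbolic restriction, its source is the constant family with value $L\Psi B$, it is invertible for $t\neq0$, and its target vanishes at $t=0$. By homotopy invariance, this forces $L\Psi B=0$. The argument takes place in triangulated categories of motives over schemes, and its only geometry is the pair of formulas \eqref{eq:family}.

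\par\smallskip{\itshape Content of this work}\par\smallskip

Section~\ref{sec:recollection} states the formal properties of $\Psi$ that we need and draws three short consequences. The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:identity} recalls how it gives the integral identity. The appendix, which is not used elsewhere, shows that the same family proves Braden's theorem for vector bundles in a few lines.

\par\smallskip{\itshape Notation and convention}\par\smallskip

The base field $k$ has characteristic zero, and varieties are separated schemes of finite type over $k$. For any variety $Y$ we write
\[p:\bbA^1\times Y\ra Y,\quad q:\bbG_m\times Y\ra Y,\quad j:\bbG_m\times Y\ra\bbA^1\times Y,\quad i:Y\ra\bbA^1\times Y\]
for the projections, the open immersion and the zero section. The coordinate on the first factor is $t$. A morphism $w$ is \emph{invertible over $\bbG_m$} if $j^*w$ is invertible.

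We use the following properties of the motivic stable homotopy categories $\SH(Y)$ (see \cite[Chapitre 1]{AyoubI} and \cite[\S2.4]{CD}).
\begin{itemize}
\item \emph{Base change.} In cartesian squares, the functors $u_!$ commute with all inverse images, the functors $u_*$ commute with all exceptional inverse images, and $u_*$ and $u^!$ commute with smooth inverse images.
\item \emph{Localization.} For a closed immersion $u$ with open complement $v$, the functor $u_*=u_!$ is fully faithful, $v^!=v^*$, and there are exact triangles $v_!v^*C\ra C\ra u_*u^*C\xra{+1}$.
\item \emph{Homotopy invariance.} For a vector bundle projection $u$, the functor $u^*$ is fully faithful. So is $u^!$, which differs from it by a Thom equivalence.
\end{itemize}

\section{Nearby motivic sheaves and the affine line}\label{sec:recollection}

Let $Y$ be a variety with a function $f:Y\ra\bbA^1$, and set $Y_\eta=f^{-1}(\bbG_m)$ and $Y_\sigma=f^{-1}(0)$. The nearby motivic sheaf functor of \cite[\S3.5]{AyoubII} is a triangulated functor
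\[\Psi=\Psi_f:\SH(Y_\eta)\ra\SH(Y_\sigma).\]
Given $u:Z\ra Y$, we equip $Z$ with the function $f\circ u$. We usually write $u$ for the induced morphisms $u_\eta$ and $u_\sigma$ as well. Thus an operation written to the right of $\Psi$ is taken on generic fibers, and one written to its left is taken on special fibers.

The functors $\Psi$ form a specialization system. By \cite[\S3.1]{AyoubII}, there are therefore natural transformations
\begin{align*}
\alpha_u&:u^*\Psi\ra\Psi u^*, & \beta_u&:\Psi u_*\ra u_*\Psi,\\
\mu_u&:u_!\Psi\ra\Psi u_!, & \nu_u&:\Psi u^!\ra u^!\Psi
\end{align*}
with the following properties.
\begin{enumerate}
\item[(S1)] The two transformations in each row correspond to each other by adjunction, and all four are compatible with composition in $u$.
\item[(S2)] If $u$ is smooth, then $\alpha_u$ and $\nu_u$ are invertible. If $u$ is a closed immersion, then $\beta_u$ is invertible.
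\end{enumerate}
Nothing else about $\Psi$ enters the proof. The standing quasi-projectivity assumption of \cite{AyoubII} is removed in \cite[Appendix]{PhamInfinity}. It is harmless in any case: Theorem~\ref{theo:main} is Zariski local on the base $X$, and all the schemes in its proof are affine when $X$ is.

\begin{lemm}\label{lemm:formal}
If $u$ is a closed immersion, then $\alpha_u$ is invertible on objects $u_*C$. If $u$ is a vector bundle projection, then $\mu_u$ is invertible on objects $u^!C$.
\end{lemm}

\begin{proof}
In each case the counit $\varepsilon$ of the relevant adjunction is invertible, since the right adjoint is fully faithful. By (S1) we have, respectively,
\[(\Psi\varepsilon)\circ(\alpha_uu_*)=(\varepsilon\Psi)\circ(u^*\beta_u),\qquad(\Psi\varepsilon)\circ(\mu_uu^!)=(\varepsilon\Psi)\circ(u_!\nu_u).\]
The right-hand sides are invertible by (S2).
\end{proof}

The next two lemmas come from the localization triangle of $p^*C$. Since $p\circ i=\Id$, it reads
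\begin{equation}\label{eq:loc}
j_!q^*C\ra p^*C\xra{r}i_*C\xra{+1}.
\end{equation}

\begin{lemm}\label{lemm:homotopy}
For every variety $Y$ we have $p_*j_!q^*=0$ on $\SH(Y)$. Consequently, if $w:p^*M\ra N$ is invertible over $\bbG_m$ and $i^*N=0$, then $M=0$.
\end{lemm}

\begin{proof}
The morphism $p_*r:p_*p^*C\ra C$ is a left inverse of the unit, which is invertible by homotopy invariance. Hence $p_*r$ is invertible, which proves the first assertion.

In the second assertion, localization gives $N\simeq j_!j^*N\simeq j_!q^*M$. Hence $\Hom(p^*M,N)=\Hom(M,p_*N)=0$. The isomorphism $j^*w$ is therefore zero, so $q^*M=0$. Restricting to $t=1$ gives $M=0$.
\end{proof}

\begin{lemm}\label{lemm:zero}
Let $Y$ be a variety with a function $f$. Then $i^*\Psi_{f\circ p}\,j_!q^*C=0$ for every $C\in\SH(Y_\eta)$.
\end{lemm}

\begin{proof}
The transformation $\alpha_i$ is invertible on $i_*C$ by Lemma~\ref{lemm:formal}. It is invertible on $p^*C$ because $\alpha_{p\circ i}=(\alpha_ip^*)\circ(i^*\alpha_p)$ and both $p$ and $p\circ i$ are smooth. By naturality it identifies $i^*\Psi(r)$ with $\Psi(i^*r)$, which is invertible. Now apply $i^*\Psi$ to \eqref{eq:loc}.
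\end{proof}

\section{Main result}\label{sec:main}

Let $X$ be any variety and let $V=\bbV(\mathscr E)$ be a vector bundle of finite rank on $X$ with a linear action $a:\bbG_m\times V\ra V$. Write $V=\bigoplus_{n\in\bbZ}V_n$, where $t$ acts on $V_n$ by $t^n$, and set
\[V^+=\bigoplus_{n\geq0}V_n,\qquad V^-=\bigoplus_{n\leq0}V_n,\qquad V^0=V_0.\]
Let $e^\pm:V^\pm\ra V$ be the closed immersions and $\pi^\pm:V^\pm\ra V^0$ the vector bundle projections. \emph{Hyperbolic restriction} and its right adjoint are the functors
\[L=\pi^+_!e^{+*},\qquad R=e^+_*\pi^{+!}.\]
We write the points of $V=V^+\times_{V^0}V^-$ as pairs $(x,y)$. For $t\in\bbA^1$, let $t*(-)$ be the linear endomorphism of $V^\pm$ which is multiplication by $t^{|n|}$ on $V_n$. It is the identity on $V^0$, and for $t=0$ it is the projection onto $V^0$.

Let $f:V\ra\bbA^1$ be an invariant function and $f^0$ its restriction to $V^0$. For invertible $t$ we have $a(t,(x,t*y))=(t*x,y)$. Hence
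\begin{equation}\label{eq:invariance}
f(x,t*y)=f(t*x,y)
\end{equation}
on $\bbG_m\times V$, and thus on $\bbA^1\times V$, where $t$ is not a zero divisor. Setting $t=0$ shows that $f\circ e^\pm=f^0\circ\pi^\pm$. In particular $L$ and $R$ are also defined on the generic fibers and on the special fibers, and we have the canonical morphism
\begin{equation}\label{eq:canonical}
\phi_A:L\Psi A=\pi^+_!e^{+*}\Psi A\xra{\alpha_{e^+}}\pi^+_!\Psi e^{+*}A\xra{\mu_{\pi^+}}\Psi\pi^+_!e^{+*}A=\Psi LA.
\end{equation}

As in \cite{Ivorra}, a motive $A$ on $V$ or $V_\eta$ is called \emph{equivariant} if there exists an isomorphism $a^*A\simeq q^*A$. No cocycle condition is imposed. Let $b(t,v)=a(t^{-1},v)$ be the inverse action. Pulling back by $t\mapsto t^{-1}$ shows that $A$ is equivariant if and only if $b^*A\simeq q^*A$. In particular, the sign convention for the weights does not affect the following statement.

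\begin{theo}[Ivorra]\label{theo:main}
For every invariant function $f:V\ra\bbA^1$ and every equivariant $A\in\SH(V_\eta)$, the morphism \eqref{eq:canonical}
\[\phi_A:\pi^+_{\sigma!}e^{+*}_\sigma\Psi_f(A)\ra\Psi_{f^0}(\pi^+_{\eta!}e^{+*}_\eta A)\]
is invertible in $\SH(V^0_\sigma)$.
\end{theo}

The proof uses the scheme $W=\bbA^1\times V$ and the correspondence
\begin{equation}\label{eq:family}
\begin{gathered}
V\xleftarrow{\ h\ }W\xra{\ g\ }\bbA^1\times V,\\
h(t,x,y)=(x,t*y),\qquad g(t,x,y)=(t,t*x,y).
\end{gathered}
\end{equation}
We equip $W$ with the function $f\circ h$ and the target of $g$ with the function $f\circ p$. By \eqref{eq:invariance}, the morphism $g$ respects these functions. Over $\bbG_m$ it restricts to an isomorphism $g'$, and $h\circ j=b\circ g'$. In particular, $g\circ j$ and $h\circ j$ are smooth. Set
\[K=g_!h^*,\qquad\widetilde L=(\Id_{\bbA^1}\times\pi^+)_!(\Id_{\bbA^1}\times e^+)^*.\]

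\begin{lemm}\label{lemm:family}
On each of $\SH(V)$, $\SH(V_\eta)$ and $\SH(V_\sigma)$ there are isomorphisms of functors
\[\textup{(a)}\ \ j^*K\simeq b^*,\qquad\textup{(b)}\ \ i^*K\simeq e^-_!\pi^{-*}L,\qquad\textup{(c)}\ \ \widetilde LK\simeq p^*L.\]
\end{lemm}

\begin{proof}
Each isomorphism is obtained by base change. All the morphisms involved respect the functions, so the same computation applies in the three cases.

(a) We have $j^*K\simeq g'_!(h\circ j)^*\simeq g'_!g'^*b^*\simeq b^*$.

(b) Let $\rho^\pm:V\ra V^\pm$ be the projections. At $t=0$ the morphisms $g$ and $h$ are $e^-\circ\rho^-$ and $e^+\circ\rho^+$. Hence $i^*K\simeq e^-_!\rho^-_!\rho^{+*}e^{+*}\simeq e^-_!\pi^{-*}\pi^+_!e^{+*}$.

(c) As $g$ does not change $y$, the inverse image of $\bbA^1\times V^+$ under $g$ is $\bbA^1\times V^+$. On this subscheme we have $h=e^+\circ p$ and $(\Id\times\pi^+)\circ g=\Id\times\pi^+$. Hence $\widetilde LK\simeq(\Id\times\pi^+)_!p^*e^{+*}\simeq p^*L$.
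\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{Step 1: reduction to a vanishing.} Complete the unit of adjunction to an exact triangle
\begin{equation}\label{eq:triangle}
B\ra A\xra{c}RLA\xra{+1}.
\end{equation}
The functor $R$ is fully faithful, so $Lc$ is invertible and $LB=0$. Lemma~\ref{lemm:formal}, applied to $e^+$ and then to $\pi^+$, shows that $\phi_{RLA}$ is invertible. By naturality,
\[(\Psi Lc)\circ\phi_A=\phi_{RLA}\circ(L\Psi c).\]
It therefore suffices to show that $L\Psi c$ is invertible, that is, $L\Psi B=0$.

\smallskip
\emph{Step 2: $i^*\Psi KB=0$.} The motive $RLA$ is equivariant. Indeed, $e^+$ and $\pi^+$ are equivariant and the action on $V^0$ is trivial, so smooth base change identifies both $a^*RLA$ and $q^*RLA$ with $(\Id\times e^+)_*(\Id\times\pi^+)^!q^*LA$.

By Lemma~\ref{lemm:zero}, the triangulated functor $i^*\Psi j_!b^*$ vanishes on equivariant motives. By \eqref{eq:triangle} it vanishes on $B$. On the other hand, $LB=0$ implies $i^*KB=0$ by Lemma~\ref{lemm:family}(b). Localization and Lemma~\ref{lemm:family}(a) then give $KB\simeq j_!b^*B$. Hence $i^*\Psi KB=0$.

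\smallskip
\emph{Step 3: the homotopy.} We claim that the exchange morphism
\[\theta:K\Psi B=g_!h^*\Psi B\xra{g_!\alpha_h}g_!\Psi h^*B\xra{\mu_g}\Psi g_!h^*B=\Psi KB\]
is invertible over $\bbG_m$. By (S1),
\[\alpha_{h\circ j}=(\alpha_jh^*)\circ(j^*\alpha_h),\qquad\nu_{g\circ j}=(j^*\nu_g)\circ(\nu_jg^!).\]
Since $j$, $h\circ j$ and $g\circ j$ are smooth, (S2) shows that $\alpha_h$ and $\nu_g$ are invertible over $\bbG_m$. So are the unit and counit of $g_!\dashv g^!$, because $g$ is an isomorphism over $\bbG_m$. The functors $g_!$ and $\Psi$ commute with $j^*$, and $\mu_g$ is the composite
\[g_!\Psi\ra g_!\Psi g^!g_!\xra{\nu_g}g_!g^!\Psi g_!\ra\Psi g_!.\]
The claim follows.

Applying $\widetilde L$ and using Lemma~\ref{lemm:family}(c), we obtain a morphism
\[p^*(L\Psi B)\simeq\widetilde LK\Psi B\xra{\widetilde L\theta}\widetilde L\Psi KB\]
in $\SH(\bbA^1\times V^0_\sigma)$. By base change it is still invertible over $\bbG_m$. The restriction of its target to $t=0$ is $Li^*\Psi KB$, which vanishes by Step~2. Lemma~\ref{lemm:homotopy} gives $L\Psi B=0$.
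\end{proof}

\section{Application to the integral identity}\label{sec:identity}

We recall from \cite{Ivorra} how the identity is read off from the theorem. Let $\Th^{-1}\simeq\pi^+_!\pi^{+*}$ be the inverse Thom equivalence of the bundle $V^+\ra V^0$, or of its restriction to $V^0_\eta$ or $V^0_\sigma$.

\begin{coro}
For every invariant function $f:V\ra\bbA^1$ there is a canonical isomorphism
\[\pi^+_{\sigma!}e^{+*}_\sigma\Psi_f(\one)\simeq\Th^{-1}\Psi_{f^0}(\one).\]
\end{coro}

\begin{proof}
The unit object is equivariant and $L\one\simeq\Th^{-1}\one$. Apply Theorem~\ref{theo:main} and the commutation of $\Psi$ with Thom equivalences \cite[Proposition 3.1.7]{AyoubII}.
\end{proof}

If $V^+\ra V^0$ is trivial of rank $d$, the right-hand side is $\Psi_{f^0}(\one)(-d)[-2d]$. This twist is the factor $\mathbf L^d$ in the formula of Kontsevich and Soibelman. To keep track of the monodromy, one applies the same results to the bundle $\bbG_m\times V$ over $\bbG_m\times X$, with trivial action on the new factor, and to the invariant function $(z,v)\mapsto zf(v)$. The passage from there to the Grothendieck ring of quasi-unipotent motives is that of \cite[\S4]{Ivorra}, with no change.

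\appendix

\section{Braden's theorem by the same method}

We keep the notation of Section~\ref{sec:main}, with no function $f$, and set $L^-=\pi^-_*e^{-!}$. Let $s^\pm:V^0\ra V^\pm$ be the zero sections. Since $V^+\times_VV^-=V^0$, base change gives
\[L^-R=\pi^-_*e^{-!}e^+_*\pi^{+!}\simeq\pi^-_*s^-_*s^{+!}\pi^{+!}\simeq\Id.\]

\begin{theo}[Braden's theorem for vector bundles]
For every equivariant $A\in\SH(V)$, the morphism $L^-A\ra L^-RLA\simeq LA$ induced by the unit of adjunction is invertible.
\end{theo}

\begin{proof}
Form the triangle \eqref{eq:triangle} in $\SH(V)$. We must show that $L^-B=0$. By adjunction, this means that every morphism $w:N\ra B$ with $N=e^-_!\pi^{-*}M$ and $M\in\SH(V^0)$ is zero.

We have $h^{-1}(V^-)=\bbA^1\times V^-$. On this subscheme $g$ is the inclusion and $\pi^-\circ h=\pi^-\circ p$. Hence $KN\simeq p^*N$ by base change. As in Step~2 above, $RLA$ is equivariant and $KB\simeq j_!b^*B$. By Lemma~\ref{lemm:homotopy}, the functor $p_*j_!b^*$ vanishes on equivariant motives, hence on $B$. Thus $\Hom(KN,KB)\simeq\Hom(N,p_*KB)=0$ and $Kw=0$. By Lemma~\ref{lemm:family}(a), the restriction of $Kw$ to $t=1$ is isomorphic to $w$. So $w=0$.
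\end{proof}

\begin{thebibliography}{99}

\bibitem{AyoubI} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque \textbf{314} (2007).

\bibitem{AyoubII} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (II)}, Ast\'erisque \textbf{315} (2007).

\bibitem{Braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem{Descombes} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem{Drinfeld} V.~Drinfeld, \emph{On algebraic spaces with an action of $\bbG_m$}, arXiv:1308.2604.

\bibitem{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups \textbf{19} (2014), 313--358.

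\bibitem{Ivorra} F.~Ivorra, \emph{A proof of the integral identity via Braden's theorem}, arXiv preprint, October 2024.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Le} L\^e Quy Thuong, \emph{Proofs of the integral identity conjecture over algebraically closed fields}, Duke Math. J. \textbf{164} (2015), 157--194.

\bibitem{Nakajima} H.~Nakajima, \emph{Lectures on perverse sheaves on instanton moduli spaces}, arXiv:1604.06316.

\bibitem{NP} J.~Nicaise and S.~Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, Duke Math. J. \textbf{168} (2019), 1843--1886.

\bibitem{PhamInfinity} K.~B.~Pham, \emph{Nearby cycles at infinity as a triangulated functor}, arXiv:2404.07910.

\bibitem{Pham} K.~B.~Pham, \emph{The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

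\bibitem{Richarz} T.~Richarz, \emph{Spaces with $\bbG_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019), 251--289.

\bibitem{Springer} T.~A.~Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem{Verdier} J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque \textbf{101--102} (1983), 332--364.

\end{thebibliography}

\end{document}
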